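# The maximal subalgebras of affine Kac–Moody algebras and extended affine Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all maximal subalgebras of every affine Kac–Moody algebra and of its derived algebra, with no regularity, grading or codimension hypothesis. Besides the graded families there is a continuum of pairwise non-conjugate two-dimensional abelian maximal subalgebras, which come from irregular connections. We also determine, in every nullity, the maximal subalgebras not containing the core of an extended affine Lie algebra whose centreless core is finitely generated over its centroid.

## 1. Introduction

We work over ℂ. "Subalgebra" means ℂ-subalgebra unless another ring is named.

### Previous results

Borel and de Siebenthal [BdS] classified the maximal closed subsystems of finite root systems. Dynkin [Dy] then classified all maximal subalgebras of the simple Lie algebras. For affine and extended affine algebras the following is known.

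- Root subsystems and regular subalgebras in the affine case were classified in [FRT, DL, RV].
- Kus and Venkatesh [KV] classified the maximal closed subroot systems of affine reflection systems, as a step towards the regular subalgebras of extended affine Lie algebras (EALAs).
- Habib, Kus and Venkatesh [HKV] determined the maximal symmetric regular subalgebras of untwisted affine algebras.
- Barnea, Shalev and Zelmanov [BSZ] determined maximal graded subalgebras of affine algebras, and Barnea [Ba] treated loop toroidal algebras.
- Stolin [St] and Abedin and Burban [AB] related bounded subalgebras of loop algebras to parabolic subalgebras.

All these results assume that the subalgebra is regular, graded or bounded. To my knowledge, the full analogue of Dynkin's theorem was not known even for $A_1^{(1)}$. We prove it for all affine types.

### New results

Let $\mathfrak g$ be a finite-dimensional simple Lie algebra. For an automorphism $\tau$ of finite order and $s\in\mathbb Q$, put $\mathfrak g_s=\ker(\tau-e^{2\pi is})$ and
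$$L(\mathfrak g,\tau)=\bigoplus_{s\in\mathbb Q}\mathfrak g_s t^s .$$
This is a Lie algebra over $R=\mathbb C[t^{\pm1}]$, with the derivation $d=t\,\frac{d}{dt}$.

Let $\hat{\mathfrak g}$ be the affine Kac–Moody algebra of type $X^{(r)}$, with centre $\mathbb Cc$. By [Ka, Ch. 7–8],
$$E:=\hat{\mathfrak g}/\mathbb Cc=L\rtimes\mathbb Cd,\qquad L=L(\mathfrak g,\sigma),$$
where $\mathfrak g$ has type $X$ and $\sigma$ is a diagram automorphism of order $r$. Every maximal subalgebra of $\hat{\mathfrak g}$ or $[\hat{\mathfrak g},\hat{\mathfrak g}]$ contains $c$ (§2.2), so it suffices to treat $E$ and $L$.

Number the Chevalley generators $e_i,f_i$ ($0\le i\le\ell$) so that $e_0,f_0$ have $t$-degree $\pm1/r$ and the others generate $\mathfrak g^\sigma$. Let $\mathfrak h=\mathfrak h^\circ\oplus\mathbb Cd$ be the Cartan subalgebra of $E$, where $\mathfrak h^\circ\subset\mathfrak g^\sigma$. Let $\alpha_i$ be the simple roots and $\mathfrak p_i\subset E$ the standard parabolic subalgebra obtained by omitting $f_i$.

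Write $\tau\sim\sigma$ if their images in $\operatorname{Out}\mathfrak g$ are conjugate. In that case $L(\mathfrak g,\tau)\rtimes\mathbb Cd\cong E$, and we identify the two.

**Theorem A.** *Up to automorphisms of $E$, the maximal subalgebras of $E$ are $L$ and the following.*

1. *The parabolic subalgebras $\mathfrak p_i$.*
2. *$L(\mathfrak m,\tau)\rtimes\mathbb Cd$, where $\tau\sim\sigma$ and $\mathfrak m$ is maximal among the proper $\tau$-stable subalgebras of $\mathfrak g$.*
3. *$\big(\bigoplus_s\mathfrak g_st^{ps}\big)\rtimes\mathbb Cd\subset L(\mathfrak g,\tau^p)\rtimes\mathbb Cd$, where $p$ is prime, $\tau^p\sim\sigma$, and the $\mathfrak g_s$ are the eigenspaces of $\tau$.*
4. *The lines $\mathbb C\nabla$, where $\nabla\in d+L$ satisfies:*
   - *(a) the only $\nabla$-stable $R$-submodules of $L$ are $0$ and $L$;*
   - *(b) the connection $(L,\nabla)$ is irregular at both $0$ and $\infty$;*
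   - *(c) $\nabla$ commutes with no automorphism $\varphi$ of $L$ of prime order $p$ such that $\varphi(tx)=e^{2\pi i/p}t\varphi(x)$.*

Family 2 is given by finite-dimensional data. Family 3 consists of one conjugacy class of type $X^{(r)}$ for each prime $p\ne r$, together with one class $X^{(p)}\subset X^{(1)}$ whenever the twisted type $X^{(p)}$ exists. Families 1–3 are graded and familiar. The new points are family 4 and the completeness of the list.

For $a\in\mathbb C^\times$, define the value $x(a)$ of $x\in L$ by choosing an $r$-th root of $a$.

**Theorem B.** *The maximal subalgebras of $L$ are the $\operatorname{Aut}(L)$-conjugates of the $\mathfrak p_i\cap L$ and the subalgebras*
$$\{x: x(a)\in\mathfrak m\},\qquad \{x: x(a')=\varphi(x(a))\},\qquad\{x:(dx)(a)=[b,x(a)]\}.$$
*Here $a\neq a'$ lie in $\mathbb C^\times$, $\mathfrak m$ is a maximal subalgebra of $\mathfrak g$, $\varphi\in\operatorname{Aut}\mathfrak g$ and $b\in\mathfrak g$.*

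Family 4 of Theorem A occurs in every affine type. Define $h\in\mathfrak h^\circ$ by $\alpha_i(h)=i$ for $1\le i\le\ell$. For $z\in\mathbb C$ put
$$q_z=t^5+t^4+zt^3+zt^{-3}+t^{-4}+t^{-5},\qquad \nabla_z=d+q_zh+\sum_{i=0}^\ell(e_i+f_i).$$

**Theorem C.** *The abelian subalgebras $\mathbb C\nabla_z\oplus\mathbb Cc$ are maximal in $\hat{\mathfrak g}$ and pairwise non-conjugate under $\operatorname{Aut}\hat{\mathfrak g}$. Consequently, for any countable set of non-central elements $y_j\in\hat{\mathfrak g}$ there is one element $x$ such that every pair $\{x,y_j\}$ generates $\hat{\mathfrak g}$.*

The last statement is an affine analogue of Ionescu's theorem that simple complex Lie algebras are generated by "one and a half" elements [Io].

Theorem A is deduced from Theorem D in §2, which holds in every nullity. The proof has two main steps. First, a Zariski dense subalgebra determines a large ring of scalars, and the derivations force this ring to be a monoid algebra. The use of such a ring is modelled on trace rings in strong approximation for groups [We]. Second, a bounded subalgebra preserves a self-dual norm. This is a Lie algebra version of the Bruhat–Tits fixed point theorem, which we need for valuations that may be non-discrete.

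## 2. The theorem in arbitrary nullity

### 2.1 Setting

Let $\Gamma\subset\Lambda$ be lattices of the same rank $n\ge1$. Let $\mathfrak g$ be simple of dimension $m$ and graded by $\Lambda/\Gamma$. Put
$$R=\mathbb C[\Gamma],\quad S=\mathbb C[\Lambda],\quad K=\operatorname{Frac}R,\quad L=\bigoplus_{\mu\in\Lambda}\mathfrak g_{\mu+\Gamma}\,t^\mu,\quad V=L\otimes_RK .$$
The multiloop algebra $L$ is a free $R$-module, and $L\otimes_RS=\mathfrak g\otimes S$. Its Killing form $\kappa$ over $R$ is unimodular, so its $R$-linear derivations are inner.

For $\theta\in\operatorname{Hom}(\Lambda,\mathbb C)$, the degree derivation $\partial_\theta$ is given by $\partial_\theta t^\mu=\theta(\mu)t^\mu$. Let $D$ be a Lie algebra of derivations such that

- $D$ is spanned by elements $t^\gamma\partial_\theta$ with $\gamma\in\Gamma$ and $\theta(\gamma)=0$;
- $D$ contains an element $\partial=\partial_{\theta_0}$ with $\theta_0$ injective.

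Put $E=L\rtimes D$. Equivalently, $E$ consists of the derivations $\delta$ of $L$ such that $\delta(fx)=\xi(f)x+f\delta(x)$ for some $\xi\in D$ and all $f\in R$, $x\in L$. Thus $E$ depends only on $D$ and the $R$-algebra $L$. We call $\xi$ the *symbol* of $\delta$. Each $\delta$ extends to $V$, and
$$\xi\,\kappa(x,y)=\kappa(\delta x,y)+\kappa(x,\delta y).\tag{1}$$

A subalgebra $M\subset E$ is *transitive* if $M+L=E$. A maximal subalgebra is either transitive or the preimage of a maximal subalgebra of $D$.

### 2.2 Relation to EALAs

We use Neher's definition of an EALA $\hat E$ and his structure theorem [Ne]. The core $\hat E_c$ is perfect. It contains an ideal $C$ of $\hat E$, central in $\hat E_c$, such that $\hat E/C=L\rtimes D$. Here $L$ is the centreless core, and $D$ is a graded algebra of skew-centroidal derivations whose degree-zero part separates $\Lambda$.

If $L$ is finitely generated over its centroid, it is a multiloop algebra [ABFP]. A very general degree-zero element of $D$ then serves as $\partial$, so §2.1 applies. The only centreless cores excluded are special linear algebras over quantum tori with a parameter that is not a root of unity [ABFP].

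Suppose a subalgebra $M\subset\hat E$ satisfies $M+C=\hat E$. Then $\hat E_c=(M\cap\hat E_c)+C$, so $\hat E_c=[\hat E_c,\hat E_c]\subset M$ and $M=\hat E$. Hence every maximal subalgebra of $\hat E$ contains $C$. The same argument applies to $\hat E_c$.

### 2.3 Three kinds of structure on $L$

**Bundles.** An $R$-subalgebra $N\subset L$ is a *bundle of type* $\mathfrak m\subset\mathfrak g$ if $(L,N)$ is étale-locally on $\operatorname{Spec}R$ isomorphic to the constant pair $(\mathfrak g,\mathfrak m)$. The isomorphisms form a principal bundle $Y$ under $H=\operatorname{Stab}_{\operatorname{Aut}\mathfrak g}(\mathfrak m)$. Fix a connected component $Y^\circ$ and let $H_N\subset H$ be its stabilizer. Then $H_N\supset H^\circ$, and $H_N/H^\circ$ is the monodromy group of the finite cover $Y/H^\circ$.

**Forms.** For a subgroup $Q\subset\Gamma$, a *$Q$-form* is a $\mathbb C[Q]$-subalgebra $N\subset L$ with $L=\bigoplus_{\gamma\in\Gamma/Q}t^\gamma N$. Equivalently, $L=N\otimes_{\mathbb C[Q]}R$.

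**Gauges.** A nonzero $\lambda\in\operatorname{Hom}(\Gamma,\mathbb R)$ defines a valuation $v$ of $K$ by $v(\sum c_\gamma t^\gamma)=\min\{\lambda(\gamma):c_\gamma\ne0\}$. A basis $(b_i)$ of $V$ and real numbers $w_i$ define a *split norm*
$$w\Big(\sum f_ib_i\Big)=\min_i\,(v(f_i)+w_i),$$
with *splitting basis* $(b_i)$. Any two split norms differ by a bounded function on $V\setminus0$.

A *$\lambda$-norm* is a function $w:V\to\mathbb R\cup\{\infty\}$ at bounded distance from a split norm, such that $w(fx)=v(f)+w(x)$ and $w(x+y)\ge\min(w(x),w(y))$. An element $\delta\in E$ *preserves* $w$ if $w(\delta x)\ge w(x)$ for all $x$. These elements form a subalgebra $E_w$.

Call $w$ *submultiplicative* if $w([x,y])\ge w(x)+w(y)$. A *$\lambda$-gauge* is a split submultiplicative norm such that, in a splitting basis,
$$v\big(\det\kappa(b_i,b_j)\big)=2\sum_iw(b_i).\tag{2}$$
This condition does not depend on the splitting basis (§4). Gauges play the role of points of the Bruhat–Tits building. The name follows Tignol and Wadsworth's usage for associative algebras.

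**Theorem D.** *The maximal subalgebras of $E$ not containing $L$ are exactly the following.*

- **(I)** *The normalizer of a bundle $N$ of type $\mathfrak m\ne0$, where $\mathfrak m$ is maximal among the proper $H_N$-stable subalgebras of $\mathfrak g$.*
- **(II)** *The normalizer of a $Q$-form, where $\mathbb C[Q]$ is maximal among the proper $D$-stable subalgebras of $R$.*
- **(III)** *A transitive subalgebra $E_w$, where $w$ is a $\lambda$-gauge. If $\lambda(\Gamma)$ is cyclic, one requires that $E_w$ be maximal among the stabilizers of $\lambda$-gauges. Otherwise there is no further condition.*
- **(IV)** *A subalgebra complementary to $L$ that normalizes no $R$-subalgebra other than $0$ and $L$, normalizes no $Q$-form with $Q\neq\Gamma$, and preserves no $\lambda$-norm for any $\lambda\ne0$.*

If $D$ consists of degree derivations, the condition in (II) says that $Q$ has prime index. For example, let $L=\mathfrak g\otimes R$ and let $\Phi$ be the root system of $\mathfrak g$. Take a prime $q$ and a homomorphism $\mathbb Z\Phi\oplus\Gamma\to\mathbb Z/q$ that is nonzero on $\Gamma$. The weight spaces in its kernel span a subalgebra of type (II). Its real roots form the subroot system attached in [KV] to a triple $(q,(b_i),H)$.

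For $n\ge2$ we do not enumerate the conjugacy classes within the four types, and we construct examples of type (IV) only for $n=1$.

## 3. Dense subalgebras

**Lemma 3.1.** *Let $\nabla\in E$ have symbol $\partial$.*

*(a) Every $\partial$-stable subspace of $R$ is spanned by monomials. The only $\partial$-stable ideals are $0$ and $R$, and the kernel of $\partial$ on $K$ is $\mathbb C$.*

*(b) Every $\nabla$-stable $R$-submodule $N\subset L$ is a direct summand.*

*(c) If $N\subset N_1$ are $\nabla$-stable $R$-subalgebras, then $(L,N_1,N)$ is étale-locally isomorphic to a constant triple.*

*Proof.* (a) The monomials are eigenvectors of $\partial$ with distinct eigenvalues, and they are units. If $f\in K$ and $\partial f=0$, the ideal of denominators of $f$ is $\partial$-stable. So $f\in R$, and then $f\in\mathbb C$.

(b) Let $j$ be the rank of $N$. The coordinates of the elements $x_1\wedge\dots\wedge x_j$, with $x_i\in N$, generate a nonzero $\partial$-stable ideal. So the $j\times j$ minors of a presentation of $L/N$ generate $R$, while the larger minors vanish. Hence $L/N$ is projective.

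(c) On $\mathfrak g\otimes S$ write $\nabla=\partial+\operatorname{ad}b$. By (b), the fibres of $N\subset N_1$ define a morphism $f$ from $\operatorname{Spec}S$ to a variety of flags in $\mathfrak g$. Let $G$ be the adjoint group.

Parallel transport along the integral curve of $\partial$ through a point $p$ takes values in $G$ and preserves both subbundles. So $f$ maps this curve into the orbit $Gf(p)$. The curve is Zariski dense because $\theta_0$ is injective. Thus the image of $f$ lies in $\overline{Gf(p)}$ for every $p$. Orbits with equal closures coincide, so the image lies in one orbit. The orbit map is smooth, so $f$ lifts étale-locally to $G$. ∎

Now let $N\subset L$ be a subalgebra with $KN=V$. Let $A\subset\operatorname{End}_RL$ be the unital associative $\mathbb C$-algebra generated by $\operatorname{ad}N$, and put $Z=A\cap R$. Then $ZN\subset N$.

**Lemma 3.2.** *(a) $N$ lies in a finitely generated $Z$-submodule of $V$.*

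*(b) Elements of $N$ that are linearly independent over $\operatorname{Frac}Z$ are linearly independent over $K$.*

*(c) If $v\ge0$ on $Z$, then $w_N(x)=\inf_{y\in N}v(\kappa(x,y))$ is a $\lambda$-norm. It is preserved by every $\delta\in E$ that normalizes $N$ and whose symbol satisfies $v(\xi f)\ge v(f)$ for all $f\in K$.*

*Proof.* By Burnside's theorem, $KA=\operatorname{End}_KV$. We use Razmyslov's central polynomial [MR, §13.5]: there is a multilinear noncommutative polynomial $F(x_1,\dots,x_{m^2};\mathbf y)$ over $\mathbb Z$, alternating in the $x_i$, whose values on $m\times m$ matrices are scalar and not all zero.

Choose arguments in $A$ with $z_0=F(a_1,\dots,a_{m^2};\mathbf b)\ne0$. The $a_i$ are then a $K$-basis of $\operatorname{End}_KV$. For $a\in A$, Cramer's rule gives
$$z_0\,a=\sum_iF(a_1,\dots,a_{i-1},a,a_{i+1},\dots,a_{m^2};\mathbf b)\,a_i .$$
The coefficients, and $z_0$, are scalars in $A$, so they lie in $Z$. Hence $A\subset\bigoplus_iZz_0^{-1}a_i$. Since $\operatorname{ad}:V\to\operatorname{End}_KV$ has a $K$-linear left inverse, (a) and (b) follow.

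For (c), part (a) bounds $w_N$ below by a split norm. It is bounded above by one because $N$ contains a basis of $V$. Invariance follows from (1). ∎

**Proposition 3.3.** *Let $M\ne E$ be transitive, put $N=M\cap L$, and suppose $RN=L$. Then one of the following holds.*

*(i) There is a subgroup $Q\ne\Gamma$ such that $\mathbb C[Q]$ is $D$-stable and $\mathbb C[Q]N$ is a $Q$-form.*

*(ii) $M$ preserves a $\lambda$-norm for some $\lambda\neq0$.*

*Proof.* Each $\delta\in M$ normalizes $A$, and $[\delta,f]=\xi(f)$ for $f\in R$. So $Z$ is $D$-stable. By Lemma 3.1(a), $Z=\mathbb C[P]$ for a submonoid $P\subset\Gamma$. Let $Q$ be the group generated by $P$. The localization $\mathbb C[Q]$ of $Z$ is also $D$-stable.

Suppose $Q\ne\Gamma$. Monomials representing the cosets of $Q$ are linearly independent over $\operatorname{Frac}Z$. By Lemma 3.2(b), the sum $L=\sum_{\gamma\in\Gamma/Q}t^\gamma\mathbb C[Q]N$ is direct. This is (i).

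Suppose $Q=\Gamma$. We have $P\neq\Gamma$, since otherwise $N=RN=L$. If the convex cone spanned by $P$ were all of $\Gamma\otimes\mathbb R$, then for each $\gamma\in P$ some positive multiple of $-\gamma$ would lie in $P$, and $P$ would be a group. So there is $\lambda\ne0$ with $\lambda\ge0$ on $P$.

Let $t^\gamma\partial_\theta\neq0$ be one of the elements spanning $D$. Choose $\mu\in P$ with $\theta(\mu)\ne0$. For all $k\geq 0$,
$$(t^\gamma\partial_\theta)^kt^\mu=\theta(\mu)^kt^{\mu+k\gamma}\in Z,$$
so $\lambda(\gamma)\ge0$. Hence $v(\xi f)\ge v(f)$ for all $\xi\in D$, and Lemma 3.2(c) gives (ii). ∎

## 4. A fixed point theorem

Fix $\lambda\neq0$ and grade $R$ by $\lambda$. Let $K^\circ\subset K$ be obtained from $R$ by inverting the nonzero homogeneous elements. Graded $K^\circ$-modules have homogeneous bases, and graded submodules have graded complements. Every element of $K$ has a unique expansion as a sum of homogeneous elements of $K^\circ$, with finitely many terms below any given degree.

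For a norm $w$, let $\operatorname{gr}V=\bigoplus_sV_{w\ge s}/V_{w>s}$. This is a graded $K^\circ$-module. Vectors with $K^\circ$-independent leading terms form a splitting basis of their span.

If $w$ is split and submultiplicative, computing traces in a splitting basis gives
$$v(\kappa(x,y))\ge w(x)+w(y).\tag{3}$$
It also shows that $\kappa$ induces the Killing form of the Lie algebra $\operatorname{gr}V$. Condition (2) says that this form is nondegenerate. A gauge $w$ therefore has the following properties.

- **(G1)** For each $x\ne0$, equality holds in (3) for some $y$ in any given splitting basis.
- **(G2)** $E_w\cap L=L_{w\ge0}$. Indeed, if $\operatorname{ad}x$ preserves $w$, then $v(\kappa(x,y))\ge w(y)$ for all $y$, and (G1) gives $w(x)\ge0$.
- **(G3)** If $w'\ge w$ is another gauge, then $w'=w$. This follows from (G1) for $w$ and (3) for $w'$.

**Lemma 4.1.** *A $\lambda$-norm $w$ is split if $\lambda(\Gamma)$ is cyclic, or if $w$ is preserved by some $\nabla\in E$ with symbol $\partial$.*

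*Proof.* Choose $b_1,\dots,b_j$ whose leading terms are a basis of $\operatorname{gr}V$. Put $W=\bigoplus Kb_i$ and $W^\circ=\bigoplus K^\circ b_i$, the latter graded by $\deg b_i=w(b_i)$. We must show that $W=V$.

Suppose $x\notin W$. Then $\beta=\sup_{y\in W}w(x-y)$ is finite, because $w$ is at bounded distance from every split norm. Subtracting leading terms repeatedly gives nonzero homogeneous elements $y_1,y_2,\ldots\in W^\circ$ of degrees
$$w(x)=s_1<s_2<\dots\le\beta,\qquad\text{with}\quad w(x-y_1-\dots-y_i)=s_{i+1}.$$
The $s_i$ lie in finitely many cosets of $\lambda(\Gamma)$. This is impossible if $\lambda(\Gamma)$ is cyclic.

In the other case, choose $b_i'\in W^\circ$ homogeneous of degree $w(b_i)$, possibly zero, with $w(\nabla b_i-b_i')>w(b_i)$. Define $\nabla'$ on $W$ by $\nabla'(fb_i)=\partial(f)b_i+fb_i'$. It has degree $0$ on $W^\circ$. Since $\nabla-\nabla'$ is $K$-linear on $W$, there is $\varepsilon>0$ such that
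$$w(\nabla^ky-\nabla'^ky)\ge w(y)+\varepsilon\qquad(y\in W,\ k\ge0).$$
Before constructing the $y_i$, modify $x$ by an element of $W$ so that $s_1>\beta-\varepsilon$.

Take a relation $\sum_k a_k\nabla^kx=0$ with $a_k\in R$ and $\min v(a_k)=0$. Split $\mathcal P=\sum_k a_k\nabla'^k$ into homogeneous parts:
$$\mathcal P=\mathcal P_0+\sum_{s\in J}\mathcal P_s,\qquad J\subset\mathbb R_{>0}\text{ finite}.$$
The relation gives
$$w\big(\mathcal P(y_1+\dots+y_i)\big)\ge\min(s_{i+1},s_1+\varepsilon)>s_i .$$
So the component of degree $s_i$ vanishes. Hence either $\mathcal P_0y_i=0$, or $s_i-s_k\in J$ for some $k<i$.

The operator $\mathcal P_0$ is a nonzero polynomial in $\nabla'$ with coefficients in $K$. Its kernel on $W$ is therefore finite-dimensional over the constant field $\mathbb C$. The $y_i$ are $\mathbb C$-independent, so the first alternative occurs only finitely often. Thus the $s_i$ lie in finitely many translates of the monoid generated by $J$. These contain only finitely many numbers $\le\beta$, a contradiction. ∎

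**Proposition 4.2.** *Let a subalgebra $M\subset E$ preserve a $\lambda$-norm. Suppose that $M$ is transitive or that $\lambda(\Gamma)$ is cyclic. Then $M$ preserves a $\lambda$-gauge.*

*Proof.* After subtracting a large constant, the given norm $w_0$ is submultiplicative. Consider all submultiplicative norms $w\ge w_0$ preserved by $M$. They are split by Lemma 4.1. By (3), they satisfy $w(x)\le v(\kappa(x,y))-w_0(y)$ for $y$ in a fixed basis of $V$, so they are bounded above by one split norm. The supremum of a chain of such norms is again such a norm. By Zorn's lemma there is a maximal one, $w$. We show that it is a gauge.

Suppose the Killing form of $\operatorname{gr}V$ has a nonzero radical. The radical is solvable by Cartan's criterion. The last nonzero term $\mathfrak a$ of its derived series is a graded abelian ideal. By the analogue of (1), $\mathfrak a$ is stable under every derivation of $\operatorname{gr}V$ whose symbol is a derivation of $K^\circ$.

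Choose a splitting basis $b_1,\dots,b_m$ whose first $j$ leading terms are a basis of $\mathfrak a$. Use it to identify $\operatorname{gr}V$ with $\bigoplus K^\circ b_i$. For some $\varepsilon>0$, the bracket of $V$ expands as
$$[\ ,\ ]=[\ ,\ ]_0+(\text{terms of degree}\ge2\varepsilon),$$
where $[\ ,\ ]_0$ is the bracket of $\operatorname{gr}V$. Let $w'$ be the split norm obtained by raising $w(b_1),\dots,w(b_j)$ by $\varepsilon$. Since $\mathfrak a$ is an abelian ideal for $[\ ,\ ]_0$, checking on pairs of basis vectors shows that $w'$ is submultiplicative.

Let $\delta\in M$. Since $\delta$ preserves $w$, its symbol does not decrease $v$, and $\delta$ expands into homogeneous parts $\delta_s$ with $s\ge0$. Comparing degrees in the Leibniz rule shows that $\delta_s$ is a derivation of $[\ ,\ ]_0$ whenever $s<2\varepsilon$. These $\delta_s$ therefore preserve $\mathfrak a$. It follows that $w'(\delta b_i)\ge w'(b_i)$ for all $i$, so $\delta$ preserves $w'$. This contradicts the maximality of $w$. ∎

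## 5. Proof of Theorem D

We use one observation repeatedly. If $M$ normalizes a subalgebra $N_1$ with $M\cap L\subset N_1\subset L$, then $M+N_1$ is a subalgebra meeting $L$ in $N_1$.

### The listed subalgebras are maximal

Let $M$ be on the list. For a proper subalgebra $M'\supset M$, put $N'=M'\cap L$.

**(I)** The normalizer of $\mathfrak m$ in $\mathfrak g$ is proper and $H$-stable, so it equals $\mathfrak m$. Thus $\operatorname{Lie}H=\mathfrak m$ and $M\cap L=N$.

For $\xi\in D$, the map $x\mapsto\xi x\bmod N$ belongs to $\operatorname{Hom}_R(N,L/N)$. Étale-locally it lies in the image of the map $L\to\operatorname{Hom}_R(N,L/N)$ given by $\operatorname{ad}$, because $(L,N)$ is locally constant. By faithful flatness it lies in that image globally. Hence $M$ is transitive.

A nonzero $R$-submodule of $L$ cannot lie in a $Q$-form with $Q\ne\Gamma$, and cannot preserve a norm. So Proposition 3.3 gives $N_1:=RN'\ne L$. By Lemma 3.1(c), $(L,N_1,N)$ is locally isomorphic to a constant triple $(\mathfrak g,\mathfrak m',\mathfrak m)$. Choose $\mathfrak m'$ by means of a point of $Y^\circ$.

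The isomorphisms of triples form a principal subbundle of $Y$ under $H'=\operatorname{Stab}_H(\mathfrak m')$. Since $\operatorname{Lie}H=\mathfrak m\subset\mathfrak m'$, we have $H'\supset H^\circ$. So this subbundle is a union of components of $Y$ and contains $Y^\circ$. Hence $H_N\subset H'$, which forces $\mathfrak m'=\mathfrak m$. Thus $N'=N$ and $M'=M$.

**(II)** Let $N$ be the $Q$-form. Since $L=\bigoplus t^\gamma N$ and $N$ has zero centre, $M\cap L=N$. Let $\operatorname{pr}:L\to N$ be the projection. For $\xi\in D$, the map $\operatorname{pr}\circ\,\xi|_N$ is a derivation of $N$ with symbol $\xi|_{\mathbb C[Q]}$. It extends to a derivation of $L=N\otimes_{\mathbb C[Q]}R$ with symbol $\xi$. Hence $M$ is transitive.

The $\mathbb C[Q]$-module $N$ is finitely generated projective, $N$ is perfect, and $\operatorname{ad}N$ generates $\operatorname{End}_{\mathbb C[Q]}N$ as a ring. All three statements can be checked after the faithfully flat extension to $S$, where they hold for $\mathfrak g\otimes S$. By Morita equivalence,
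$$N'=N\otimes_{\mathbb C[Q]}B,\qquad B=\{f\in R:fN\subset N'\}.$$
The module $B$ is a ring because $N$ is perfect, and it is $D$-stable because $M$ is transitive. So $B=\mathbb C[Q]$ and $M'=M$.

**(III)** By (G2), $M$ is proper. For $0\neq x\in L$, the algebra $N'$ contains $t^\gamma x$ whenever $\lambda(\gamma)$ is large enough. So $RN'=L$. Every element of $\Gamma$ is a difference of two such $\gamma$, so $N'$ lies in no $Q$-form with $Q\ne\Gamma$. By Propositions 3.3 and 4.2, $M'\subset E_{w'}$ for some $\lambda'$-gauge $w'$.

The inclusion $L_{w\ge0}\subset L_{w'\ge0}$ shows that $\lambda(\gamma)>0$ implies $\lambda'(\gamma)\ge0$. So $\lambda'$ is a positive multiple of $\lambda$, and we rescale to get $\lambda'=\lambda$. If $\lambda(\Gamma)$ is cyclic, the hypothesis gives $M'=M$. Otherwise $\lambda(\Gamma)$ is dense in $\mathbb R$, and the same inclusion gives $w\le w'$. Then $w=w'$ by (G3), and again $M'=M$.

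**(IV)** If $M'\ne M$, then $N'\ne0$. Since $M$ normalizes $RN'$, we get $RN'=L$. Both alternatives of Proposition 3.3 for $M'$ now contradict the hypotheses on $M$.

### The list is complete

Let $M$ be maximal and transitive, and put $N=M\cap L$. By the observation above, no subalgebra strictly between $N$ and $L$ is normalized by $M$.

*Case $N=0$.* The first two conditions of (IV) follow at once. The third holds because, for any norm $w$, the subalgebra $E_w$ is proper and meets $L$ nontrivially.

*Case $0\ne RN\ne L$.* Here $N=RN$. By Lemma 3.1(c) it is a bundle of some type $\mathfrak m\neq0$. An $H_N$-stable subalgebra $\mathfrak m'\supset\mathfrak m$ gives an $R$-subalgebra $Y^\circ\times^{H_N}\mathfrak m'$ containing $N$. In a local trivialization given by a section of $Y^\circ$, each element of $M$ has the form $\xi+\operatorname{ad}b$, with $b$ taking values in $\operatorname{Lie}H$. So $M$ normalizes this $R$-subalgebra, and $\mathfrak m'$ must be $\mathfrak m$ or $\mathfrak g$. Thus $M$ lies in, and therefore equals, a subalgebra of type (I).

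*Case $RN=L$.* Apply Proposition 3.3. In case (i), $N=\mathbb C[Q]N$ is a $Q$-form. A $D$-stable algebra $B$ strictly between $\mathbb C[Q]$ and $R$ would give a subalgebra $BN$ strictly between $N$ and $L$ and normalized by $M$. So $M$ is of type (II). In case (ii), Proposition 4.2 gives $M=E_w$ for a gauge $w$, and $M$ is of type (III). ∎

## 6. The affine case

From now on $n=1$ and $D=\mathbb Cd$, with the notation of §1. Then $K^\circ=R$. After rescaling, $v(t)=\pm1$, and the Chevalley involution interchanges the two cases.

Let $L_\alpha$ be the weight spaces of $\mathfrak h$ in $L$, with $L_0=\mathfrak h^\circ$, and let $\mathfrak n$ be the sum of the positive root spaces. Let $\chi\in\mathfrak h^*$ be the weight of $t$, so that $\chi(\mathfrak h^\circ)=0$ and $\chi(d)=1$.

Let $\mu\in\mathfrak h$ satisfy $\alpha_i(\mu)\in\mathbb R$ for all $i$ and $\chi(\mu)=1$. For $x\in L$, let $w_\mu(x)$ be the least eigenvalue of $\operatorname{ad}\mu$ occurring in $x$. This extends to a gauge on $V$, split by any $R$-basis of $L$ consisting of weight vectors. Its stabilizer is
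$$\mathfrak p_\mu=\mathfrak h+\sum_{\alpha(\mu)\ge0}L_\alpha .$$

**Proposition 6.1.** *Let $w$ be a gauge with $v(t)=1$. Then $E_w$ is conjugate under $\operatorname{Aut}E$ to a proper standard parabolic subalgebra. If $L_{w\ge0}\supset\mathfrak p_i\cap L$, then equality holds.*

*Proof.* Put $N=L_{w\ge0}$.

*Step 1: $E_w$ is transitive.* Take $\nabla$ with symbol $d$ and expand it in a splitting basis contained in $L$. If its lowest homogeneous part has negative degree, that part is an $R$-linear derivation of $\operatorname{gr}V$. It is inner by (2). Subtracting a suitable element of $L$ from $\nabla$ therefore raises the lowest degree. The possible degrees form a discrete set, so after finitely many steps $\nabla\in E_w$.

*Step 2: initial terms.* Choose $\rho\in\mathfrak h$ with $\chi(\rho)=1$ and with the $\alpha_i(\rho)$ positive and $\mathbb Q$-independent. The eigenspaces of $\operatorname{ad}\rho$ on $E$ are $\mathfrak h$ and the root spaces, and its eigenvalues form a discrete set. Let $\operatorname{in}(x)$ be the component of $x$ with least eigenvalue, and let $\operatorname{in}(N)$ be the span of these components for $x\in N$. We claim that $\operatorname{in}(N)=\mathfrak p_\mu\cap L$ for some $\mu$ as above.

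Two split norms have a common splitting basis [BT, §1]. Choose one, $(b_i)\subset L$, for $w$ and $w_\rho$. The weight vectors $\bar b_i=\operatorname{in}(b_i)$ form an $R$-basis of $L$. Let $\bar w$ be the norm split by them with $\bar w(\bar b_i)=w(b_i)$.

Expanding $x\in L$ in the $b_i$ shows that $\bar w(\operatorname{in}x)\ge w(x)$, with equality for $x=t^kb_i$. Hence $\operatorname{in}(N)=L_{\bar w\ge0}$. Since $[\bar b_i,\bar b_j]$ is either $0$ or $\operatorname{in}[b_i,b_j]$, the norm $\bar w$ is submultiplicative. It is a gauge, because (2) for $w_\rho$ and $w$ gives
$$v(\det\kappa(\bar b_i,\bar b_j))=2\sum w_\rho(b_i)=v(\det\kappa(b_i,b_j))=2\sum w(b_i).$$

The Killing form of two weight vectors is a scalar multiple of a power of $t$. So (G1) gives, for each nonzero $y\in L_\alpha$, a nonzero $y'\in L_{-\alpha}$ with
$$\bar w(y)+\bar w(y')=0.\tag{4}$$
Define $\mu$ by $\alpha_i(\mu)=\bar w(e_i)$. By (4), $\bar w(f_i)=-\alpha_i(\mu)$. The $e_i,f_i$ generate $L$, so $\bar w\ge\alpha(\mu)$ on $L_\alpha$. By (4), equality holds on $L_\alpha\setminus0$. In particular $\chi(\mu)=v(t)=1$. This proves the claim.

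Suppose $N\supset\mathfrak p_i\cap L$. Then $\alpha_j(\mu)=0$ for $j\ne i$, so $\mathfrak p_\mu=\mathfrak p_i$. Subtracting initial terms one at a time shows that every element of $N$ lies in $\mathfrak p_i$. This proves the last assertion of the proposition.

*Step 3: $E_w$ meets $\rho+\mathfrak n$.* Choose $\nabla\in E_w$ with symbol $d$ such that the eigenvalue of $y=\operatorname{in}(\nabla)$ is as large as possible. This eigenvalue is at most $0$. Suppose it is negative. Then $y\in L_\alpha\setminus\operatorname{in}(N)$ for some root $\alpha$, so $\alpha(\mu)<0$.

The element $y$ normalizes $\operatorname{in}(N)$, which contains $\mathfrak h^\circ$. So $\alpha$ vanishes on $\mathfrak h^\circ$. The centralizer of $\mathfrak h^\circ$ in $\mathfrak g$ is a Cartan subalgebra, so $\operatorname{ad}y$ is not nilpotent on $V$. Hence there is a weight vector $x\in\operatorname{in}(N)$ with $(\operatorname{ad}y)^kx\ne0$ for all $k$. These vectors lie in $\mathfrak p_\mu$, but their $\mu$-eigenvalues tend to $-\infty$. This is a contradiction.

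Thus $\nabla\in\mathfrak h+\mathfrak n$. Since also $\mathfrak h^\circ\subset\operatorname{in}(N)$, the algebra $E_w$ meets $\rho+\mathfrak n$.

*Step 4: conjugation.* For large $k$, $N$ contains the ideal $\mathfrak n_k=\sum_{\alpha(\rho)>k}L_\alpha$ of $\mathfrak h+\mathfrak n$. On the finite-dimensional algebra $(\mathfrak h+\mathfrak n)/\mathfrak n_k$, the groups $\exp(\mathbb C\operatorname{ad}e_i)$ generate the unipotent group $\exp(\operatorname{ad}\mathfrak n)$. This group is transitive on $\rho+\mathfrak n/\mathfrak n_k$, because $\operatorname{ad}\rho$ is invertible on $\mathfrak n$.

So some product $u$ of automorphisms $\exp(z\operatorname{ad}e_i)$ satisfies $\rho\in uE_w$. Then $uN$ is spanned by weight vectors. Since $u$ does not change initial terms, $uN=\operatorname{in}(N)$, and so $uE_w=\mathfrak p_\mu$. Finally, $\chi(\mu)>0$ implies that $\mu$ is conjugate under the Weyl group to a dominant element [Ka, Prop. 5.8]. ∎

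We also need Pianzola's theorem [Pi]: $H^1_{\text{ét}}(\mathbb C[t^{\pm1}],\mathcal G)$ is trivial for every reductive group scheme $\mathcal G$ with connected fibres.

**Lemma 6.2.** *Let $H$ be a linear algebraic group. A principal $H$-bundle on $\operatorname{Spec}\mathbb C[t^{\pm1}]$ is determined by its monodromy class in $H/H^\circ$. It is induced from a cyclic cover by an element $\tau\in H$ of finite order.*

*Proof.* A twist of $H^\circ$ by an $H$-bundle is an extension of a reductive group scheme by a group filtered by vector bundles. Its $H^1$ is trivial, by Pianzola's theorem and because the base is affine. By the usual twisting argument, $H^1(R,H)\to H^1(R,H/H^\circ)$ is injective. Every component of $H$ contains an element of finite order, which gives the second statement. ∎

### Proof of Theorem A

The only maximal subalgebra containing $L$ is $L$. We identify the four types of Theorem D.

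Type (III) is family 1, by Proposition 6.1.

In type (I), Lemma 6.2 gives $(L,N)\cong(L(\mathfrak g,\tau),L(\mathfrak m,\tau))$, with $\tau\sim\sigma$ and $H_N=\langle H^\circ,\tau\rangle$. Since $\operatorname{Lie}H=\mathfrak m$, every subalgebra containing $\mathfrak m$ is $H^\circ$-stable. So $\mathfrak m$ is maximal among the proper $\tau$-stable subalgebras. Conversely, any such subalgebra is nonzero, because an eigenvector of $\tau$ spans a stable subalgebra. It is also maximal among the proper $H_N$-stable subalgebras. This gives family 2.

In type (II), $Q=p\mathbb Z$ for a prime $p$. Apply Lemma 6.2 over $\mathbb C[t^{\pm p}]$ with $H=\operatorname{Aut}\mathfrak g$. It gives $N\cong\bigoplus\mathfrak g_st^{ps}$ for some $\tau$, and then $L=N\otimes_{\mathbb C[Q]} R\cong L(\mathfrak g,\tau^p)$. This is family 3. The pair $(L,N)$ depends only on $p$ and the class of $\tau$ in $\operatorname{Out}\mathfrak g$. Such a class is determined by its order, which is $1$, $2$ or $3$. This gives the enumeration stated after Theorem A.

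Type (IV) consists of lines $\mathbb C\nabla$. The element $\nabla$ preserves a norm if and only if it preserves a lattice in $V$ over the local ring at $0$ or at $\infty$. This means that it is regular singular at that point, so the condition on norms is (b).

If $\nabla$ normalizes a $Q$-form $N$ with $Q\ne\mathbb Z$, it normalizes the $p\mathbb Z$-form $\mathbb C[t^{\pm p}]N$ for any prime $p$ with $Q\subset p\mathbb Z$. The $p\mathbb Z$-forms are exactly the fixed algebras of the automorphisms $\varphi$ in (c), and $\nabla$ normalizes $L^\varphi$ if and only if it commutes with $\varphi$. So the condition on forms is (c).

Condition (a) clearly excludes proper nonzero stable $R$-subalgebras. Conversely, assume that there are none and that (b) holds. The differential Galois group of $(V,\nabla)$ acts by automorphisms on the solution space, which is a Lie algebra isomorphic to $\mathfrak g$. Invariant subspaces and subalgebras correspond to $\nabla$-stable $K$-subspaces and $K$-subalgebras of $V$ [PS, Ch. 2]. The Lie algebra of the Galois group is an invariant subalgebra of $\operatorname{Der}\mathfrak g=\mathfrak g$. It is nonzero, because a connection with finite Galois group is regular singular. So it equals $\mathfrak g$, and $(V,\nabla)$ is irreducible. Lemma 3.1(b) now gives (a). ∎

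### Proof of Theorem B

We first show that every proper subalgebra $N\subset L$ either preserves a norm, or satisfies $N+IL\ne L$ for some nonzero ideal $I\subset R$.

If $KN\ne V$, then $KN\cap L$ is a proper direct summand of $L$, and $I=(t-1)$ works. Otherwise, let $Z$ be as in §3. If $Z\subset\mathbb C[t]$ or $Z\subset\mathbb C[t^{-1}]$, Lemma 3.2(c) provides a norm. If not, $Z$ contains an element $f$ with poles at both $0$ and $\infty$. Then $R$ is finite over $\mathbb C[f]$, so $L/N$ is a nonzero finitely generated $\mathbb C[f]$-module. Hence $I=(f-z)$ works for some $z\in\mathbb C$.

If $N$ preserves a norm, then Propositions 4.2 and 6.1 place it in a conjugate of some $\mathfrak p_i\cap L$. Each $\mathfrak p_i\cap L$ is maximal. Indeed, it surjects onto $L/IL$ for every $I\neq0$, so any proper subalgebra containing it lies in $L_{w\ge0}$ for a gauge $w$. Necessarily $v(t)>0$, and the last assertion of Proposition 6.1 applies.

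Every other maximal subalgebra contains some $IL$ with $I\neq0$. It is the preimage of a maximal subalgebra $\bar N$ of
$$\bar L=L/IL\cong\bigoplus_a\mathfrak g[\epsilon]/(\epsilon^{k_a}).$$
Let $U$ be the nilradical of $\bar L$. If $\bar N\supset U$, Goursat's lemma for $\bigoplus_a\mathfrak g$ gives the first two displayed families of Theorem B.

Otherwise $\bar N+U=\bar L$. Then $\bar N\supset[U,U]$, since otherwise $\bar N\cap U$ would surject onto $U/[U,U]$ and so equal $U$. We may therefore assume that all $k_a\le2$. Now $\bar N\cap U$ is an ideal of $\bar L$, so it is a sum of some of the summands $\mathfrak g\epsilon$. It omits the summand at some point $a$.

The image of $\bar N$ in $\mathfrak g[\epsilon]/(\epsilon^2)$ at $a$ is then semisimple and surjects onto $\mathfrak g$. By Malcev's theorem it equals $\exp(\epsilon\operatorname{ad}b)\mathfrak g$ for some $b$. This gives the third family.

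Conversely, the three families are preimages of maximal subalgebras of $\mathfrak g$, $\mathfrak g\oplus\mathfrak g$ and $\mathfrak g[\epsilon]/(\epsilon^2)$, so they are maximal. ∎

## 7. Proof of Theorem C

The method is modelled on Mitschi and Singer's construction of connections with semisimple Galois group [MS]. Let $S=\mathbb C[t^{\pm1/r}]$. Write $\operatorname{ord}$ and $\deg$ for the least and greatest exponent of $t$.

**Lemma 7.1.** *Let $W=\bigoplus W_j$ be a finite-dimensional vector space, and let $\Delta=d+T_0+T_1$ act on $W\otimes S$. Assume the following.*

- *$T_0$ acts on $W_j$ by an element $p_j\in S$ with zero constant term.*
- *For $j\ne k$, $\operatorname{ord}(p_j-p_k)\le-3$ and $\deg(p_j-p_k)\ge3$.*
- *$T_1\in\operatorname{End}(W)\otimes S$ has exponents in $[-1,1]$ and zero diagonal blocks.*

*If $\Delta u=fu$ with $u\ne0$ and $f\in S$, then $u\in t^sW_j$ for some $s$ and $j$, and $T_1u=0$.*

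*Proof.* The components of $u$ satisfy
$$(f-p_k)u_k=du_k+(T_1u)_k.\tag{5}$$
Put $s=\operatorname{ord}u$ and choose $j$ with $\operatorname{ord}u_j=s$. The right side of (5) has order at least $s-1$, so $\operatorname{ord}(f-p_j)\ge-1$. For $k\ne j$ we get $\operatorname{ord}(f-p_k)\le-3$, and hence $\operatorname{ord}u_k\ge s+2$. Therefore $\operatorname{ord}(T_1u)_j\ge s+1$. Equation (5) for $k=j$ now shows that the constant term of $f$ is $s$.

The same argument at $\infty$ shows that this constant term is $\deg u$. So $\deg u=\operatorname{ord}u$, and $u_k=0$ for $k\ne j$. By (5), $(T_1u)_k=0$ for $k\neq j$. Also $(T_1u)_j=0$, because the diagonal blocks of $T_1$ vanish. ∎

We check conditions (a)–(c) of Theorem A for $\nabla_z$. Put $y=\sum(e_i+f_i)$. A positive combination of all the $\alpha_i$ vanishes on $\mathfrak h^\circ$, so $\alpha_0(h)<0$. In particular, $\alpha_i(h)\ne0$ for every $i$.

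*Condition (a).* A nonzero stable submodule is a direct summand of some rank $k$. A generator $u\in\bigwedge^k\mathfrak g\otimes S$ of its top exterior power satisfies $\nabla_zu=fu$ for some $f\in R$. Apply Lemma 7.1 to the eigenspaces of $h$ in $\bigwedge^k\mathfrak g$, with $T_0=q_zh$ and $T_1=y$. We get $u=t^su_0$, where $u_0$ is an eigenvector of $h$ and $yu=0$.

The vectors $e_iu$ and $f_iu$ lie in pairwise distinct joint eigenspaces of $h$ and $d$, so they all vanish. Thus $L$ annihilates $u$, and $\mathfrak g$ annihilates $u_0$. The decomposable vector $u_0$ therefore defines a $k$-dimensional ideal of $\mathfrak g$. So $k=m$.

*Condition (b).* The vector $\nabla_z^ke_1$ has order $-5k$ and degree $5k$. So $\nabla_z$ preserves no norm.

*Condition (c) and non-conjugacy.* Let $\varphi\in\operatorname{Aut}L$ satisfy $\varphi\nabla_{z'}\varphi^{-1}\in\mathbb C\nabla_z$. It acts on the centroid $R$ of $L$ by $t\mapsto\zeta t^{\eta}$, where $\zeta\in\mathbb C^\times$ and $\eta=\pm1$. It suffices to show that $\zeta=1$ and $z=z'$.

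Extend this substitution to an automorphism $\psi$ of $S$. On $\mathfrak g\otimes S$ write $\varphi=U\circ(1\otimes\psi)$, where $U\in\operatorname{End}(\mathfrak g)\otimes S$ is invertible. Comparing symbols gives $\varphi\nabla_{z'}\varphi^{-1}=\eta\nabla_z$, that is,
$$dU+\operatorname{ad}(q_zh+y)\,U-\eta\,U\operatorname{ad}\big(\psi(q_{z'})h+\psi(y)\big)=0 .$$

Decompose $\operatorname{End}\mathfrak g$ into blocks indexed by pairs $(a,b)$ of eigenvalues of $\operatorname{ad}h$. The equation has the form $\Delta U=0$, where $T_1$ collects the terms involving $y$ and
$$p_{(a,b)}=a\,q_z(t)-\eta b\,q_{z'}(\zeta^\eta t).$$
Suppose $(\zeta,z')\ne(1,z)$. Then the coefficient vectors of $t^5,t^4,t^3$ in $q_z(t)$ and in $q_{z'}(\zeta^\eta t)$ are linearly independent. The same holds for $t^{-5},t^{-4},t^{-3}$. So Lemma 7.1 applies, and $U$ lies in a single block. This contradicts the invertibility of $U$.

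Hence the subalgebras $\mathbb C\nabla_z\oplus\mathbb Cc$ are maximal and pairwise non-conjugate.

Finally, each non-central $y_j$ lies in at most one of them. Choose $z$ such that $\mathbb C\nabla_z\oplus\mathbb Cc$ contains none of the $y_j$. Then $\nabla_z$ and $y_j$ generate $\hat{\mathfrak g}$ modulo $\mathbb Cc$, and by §2.2 they generate $\hat{\mathfrak g}$. ∎
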